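\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\def\mc{\mathcal}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ew{\mathsf{E}}
\def\T{\mathsf{T}}
\def\Tr{\mathrm{Tr}}
\def\Cov{\mathrm{Cov}}
\def\diag{\mathrm{diag}}
\def\eps{\epsilon}
\def\defeq{\triangleq}

\begin{document}
\title{Sharp Steady-State Analysis of Diffusion Networks\\ with Noisy Links and Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The steady-state performance of diffusion LMS over noisy links is usually computed from a variance relation that assumes independent regressors and neglects higher powers of the step-sizes. This paper determines how accurate that relation is without either assumption. For bounded regressors with normalized step-size $\mu<2$ and dependence time $\tau$, its relative error in the worst-node mean-square deviation is at most a constant times $\mu\tau+(\mu\tau)^2$. The constant does not depend on the size of the network, the combination weights, or the noise levels, and no node needs to be able to identify the parameter alone. The order is optimal for all values of $\mu\tau$, and the true error can be infinite under any non-summable rate of dependence. A second bound, also of optimal order, covers the biased case in which the regressors are exchanged with noise. For temporally independent and possibly unbounded regressors, we give the exact step-size range for stability under all combination weights, together with an error bound that has the best constant.
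\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{iffusion} strategies let the nodes of a network estimate a common parameter by alternating local LMS updates with averaging over neighborhoods. Zhao, Tu, and Sayed \cite{ZTS} analyzed these strategies when every exchanged quantity is corrupted by noise. Their main result \cite[Theorem 5.1]{ZTS} expresses the steady-state weighted error variance through a Lyapunov equation; see also \cite{Sayed}. It assumes regressors that are independent over time and space, and it discards higher powers of the step-sizes without estimating the resulting error. The size of this error matters because the relation is used to design the combination weights. For fixed link noise, the rule proposed in \cite{ZTS} gives each neighbor a weight of order $\mu^2$, so an expansion for a fixed combination matrix does not apply to it.

Rigorous results are available in several neighboring settings. For ideal links and a fixed combination matrix, Chen and Sayed \cite{CS} obtained the first-order term of the mean-square deviation (MSD). Versini, Mangold, and Dieuleveut \cite{VMD} expanded the stationary covariance for symmetric weights and independent data, with a remainder $O(\mu^{3/2})$ that involves the topology. Li, Lei, and Wu \cite{LLW} compared decentralized stochastic gradient descent with its linearization on the scale of the local error, with graph-independent constants. They assume ideal links, symmetric weights, a common objective, and independent inputs. These three works allow nonlinear gradients, which we do not. For dependent regressors, Guo and Ljung \cite{GL} justified the Lyapunov approximation for a single filter with small step-size. Piggott and Solo \cite{PS} analyzed diffusion LMS with correlated regressors by averaging, and Xie and Guo \cite{XG} proved stability and performance bounds under cooperative excitation. Both concern a fixed network and small step-sizes. To our knowledge, no earlier result gives a network-independent relative error for dependent data, or the optimal dependence of the error on the memory of the data.

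Our main result, Theorem \ref{thm:main}, gives both. Let $\theta_j$ measure the dependence of the regressors at lag $j$, and put $\tau=\sum_j\theta_j$. When no noise affects the exchange of regressors, the theorem implies
\begin{equation}\label{eq:intro}
\left|\frac{\max_k\mathrm{MSD}_k}{\max_k\wh{\mathrm{MSD}}_k}-1\right|\le K\,(\mu\tau+\mu^2\tau^2),
\end{equation}
where $\wh{\mathrm{MSD}}_k$ is the value predicted by \cite{ZTS}. The constant $K$ depends only on the filter length and on a conditioning parameter. The same bound holds for the network MSD under doubly-stochastic weights. Section \ref{sec:sharp} shows that the order in \eqref{eq:intro} cannot be improved, that summability of $\theta_j$ cannot be weakened, and that the statement for the network MSD fails for general left-stochastic weights. Section \ref{sec:iid} first treats temporally independent data, where fourth moments suffice.

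The proof writes the network error as an average over random walks, so that only a single filter has to be analyzed along each walk. Random-walk representations also appear in \cite{LLW}. Lemma \ref{lem:window} is a classical persistent-excitation estimate \cite{WM}. The coefficients $\theta_j$ are adapted from Dedecker and Doukhan \cite{DD}, and the tail bound in Appendix \ref{app:prod} is in the spirit of the Fuk--Nagaev inequalities of \cite{Rio}.

\subsection{Notation}
Random quantities are in boldface, except for the auxiliary walks of Section \ref{sec:main}. Regressors and their link noises are row vectors. We write $X^*$ for the conjugate transpose, $\overline X$ for the entrywise conjugate, $\|X\|$ for the spectral norm, and $\|X\|_F$ for the Frobenius norm. The $M\times M$ blocks of an $NM\times NM$ matrix $X$ are $X_{kl}$. Inequalities between Hermitian matrices are in the semi-definite order.

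\section{Diffusion Strategies over Noisy Links}
\subsection{Data Model and Error Recursion}
Node $k\in\{1,\dots,N\}$ observes $\bm d_k(i)=\bm u_{k,i}w^o+\bm v_k(i)$, where $w^o\in\mathbb C^M$. It receives the regressor of node $l$ as $\bm u_{lk,i}=\bm u_{l,i}+\bm v^{(u)}_{lk,i}$ and runs
\begin{align*}
\bm\phi_{k,i-1}&=\sum_l a_{1,lk}\big(\bm w_{l,i-1}+\bm v^{(w)}_{lk,i-1}\big),\\
\bm\psi_{k,i}&=\bm\phi_{k,i-1}+\mu_k\sum_l c_{lk}\bm u_{lk,i}^*\big[\bm d_l(i)+\bm v^{(d)}_{lk}(i)-\bm u_{lk,i}\bm\phi_{k,i-1}\big],\\
\bm w_{k,i}&=\sum_l a_{2,lk}\big(\bm\psi_{l,i}+\bm v^{(\psi)}_{lk,i}\big)
\end{align*}
from deterministic initial estimates. All coefficients are nonnegative, and the columns of $A_1=[a_{1,lk}]$ and $A_2=[a_{2,lk}]$ sum to one. We call the noises that enter these three lines the noises of iteration $i$.

\begin{assumption}[Data and noises]\label{as:data}
The process $(\bm u_{1,i},\dots,\bm u_{N,i})_{i\in\mathbb Z}$ is strictly stationary, with zero mean and $R_{u,k}=\E\,\bm u_{k,i}^*\bm u_{k,i}$. The noises have zero mean, finite variance, and time-invariant laws. They are independent across types, nodes, links, and time, and independent of the regressors. Link noises vanish for $l=k$. The $\bm u_{lk,i}$ have finite fourth moments. \hfill\IEEEQED
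\end{assumption}

The regressors may thus be dependent over both time and space. Let $R^{(u)}_{v,lk}$ be the covariance of $\bm v^{(u)}_{lk,i}$, and define
\begin{align*}
\bm R'_{k,i}&\defeq\sum_l c_{lk}\bm u_{lk,i}^*\bm u_{lk,i}, & \bm D_{k,i}&\defeq I-\mu_k\bm R'_{k,i},\\
\bm v_{lk}(i)&\defeq\bm v_l(i)+\bm v^{(d)}_{lk}(i)-\bm v^{(u)}_{lk,i}w^o, & \bm z_{k,i}&\defeq\sum_l c_{lk}\bm u_{lk,i}^*\bm v_{lk}(i).
\end{align*}
Stack the errors $w^o-\bm w_{k,i}$ into $\wt{\bm w}_i$ and the $\bm z_{k,i}$ into $\bm z_i$. Stack $\sum_l a_{1,lk}\bm v^{(w)}_{lk,i}$ and $\sum_l a_{2,lk}\bm v^{(\psi)}_{lk,i}$ into $\bm v_i^{(w)}$ and $\bm v_i^{(\psi)}$, whose covariances $\mc R_v^{(w)}$ and $\mc R_v^{(\psi)}$ are block diagonal. With $\mc A_j=A_j\otimes I_M$, $\mc M=\diag\{\mu_kI_M\}$, and $\bm{\mc D}_i=\diag\{\bm D_{k,i}\}$, substitution gives the recursion of \cite{ZTS}:
\begin{equation}\label{eq:rec}
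\boxed{\wt{\bm w}_i=\bm{\mc B}_i\wt{\bm w}_{i-1}-\bm\xi_i,\qquad
\bm{\mc B}_i\defeq\mc A_2^\T\bm{\mc D}_i\mc A_1^\T,\qquad
\bm\xi_i\defeq\mc A_2^\T\big(\bm{\mc D}_i\bm v^{(w)}_{i-1}+\mc M\bm z_i\big)+\bm v_i^{(\psi)}}
\end{equation}
We denote the means of $\bm D_{k,i},\bm{\mc B}_i,\bm\xi_i$ by $D_k,\mc B,\xi$. The $l$th block of $\xi$ is
\begin{equation}\label{eq:Gamma}
\xi_l=-\Gamma_lw^o,\qquad \Gamma_l\defeq\sum_{k,m}a_{2,kl}\,\mu_kc_{mk}R^{(u)}_{v,mk}.
\end{equation}

\subsection{The Approximate Variance Relation}
We want to evaluate $P\defeq\lim_i\E\,\wt{\bm w}_i\wt{\bm w}_i^*$. When $\mc B$ is stable, put $g\defeq-(I-\mc B)^{-1}\xi$ and
\begin{equation}\label{eq:Phat}
\wh P\defeq gg^*+\sum_{t\ge0}\mc B^tQ\mc B^{*t},\qquad
Q\defeq\mc A_2^\T\big(\mc M\,\Cov(\bm z_i)\,\mc M+\mc R_v^{(w)}\big)\mc A_2+\mc R_v^{(\psi)}.
\end{equation}
If all $R^{(u)}_{v,lk}$ vanish, then $g=0$ and $\Tr(\Omega\wh P)$ is exactly the right-hand side of \cite[Theorem 5.1]{ZTS}. With regressor noise, \cite{ZTS} makes two further simplifications, which we do not make: it approximates a fourth-order moment in $\Cov(\bm z_i)$, and it replaces $\mc Bg$ by $\mc A_2^\T\mc A_1^\T g$ in a cross term. The true and predicted MSD at node $k$ are
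\[
p_k\defeq\Tr(P_{kk}),\qquad \wh p_k\defeq\Tr(\wh P_{kk}).
\]

\section{Mean-Square Analysis for Temporally Independent Data}\label{sec:iid}
In this section the regressors are independent over time. Let $\mc L(X)\defeq\E\,\bm{\mc B}_iX\bm{\mc B}_i^*$, and introduce the local quantities
\[
\rho_k\defeq\big\|\E\,\bm D_{k,i}^\T\otimes\bm D_{k,i}\big\|,\qquad
\nu_k\defeq\big\|\E\,(\bm D_{k,i}-D_k)^\T\otimes(\bm D_{k,i}-D_k)\big\|.
\]
Both matrices are Hermitian. Hence $\rho_k$ is the spectral radius of $Y\mapsto\E\,\bm D_{k,i}Y\bm D_{k,i}$ and also its operator norm for $\|\cdot\|_F$.

For $X\ge0$, let $|X|\defeq\max_k\|X_{kk}\|_F$. Factoring $X_{kl}=U_kU_l^*$ gives
\[
\|X_{kl}\|_F^2=\Tr(U_k^*U_kU_l^*U_l)\le\|X_{kk}\|_F\|X_{ll}\|_F\le|X|^2.
\]
Every block of $\mc A_j^\T X\mc A_j$ is a convex combination of blocks of $X$, so $|\mc A_j^\T X\mc A_j|\le|X|$. It follows that $|\mc L(X)|\le\max_k\rho_k\cdot|X|$, and $\mc L$ is stable if every $\rho_k<1$. Conversely, for $A_1=A_2=I$ the restriction of $\mc L$ to block $(k,k)$ has spectral radius $\rho_k$.

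Suppose that every $\rho_k<1$. Since $\mc B^t\mc B^{*t}\le\mc L^t(I)$, the matrix $\mc B$ is stable. By \eqref{eq:rec},
\[
\wt{\bm w}_i-g=\bm{\mc B}_i(\wt{\bm w}_{i-1}-g)+\bm e_i,\qquad \bm e_i\defeq\bm{\mc B}_ig-\bm\xi_i-g.
\]
The pairs $(\bm{\mc B}_i,\bm e_i)$ are i.i.d.\ and $\E\,\bm e_i=0$. When this recursion is iterated, the initial term tends to zero in mean square and the other terms are centered and orthogonal. Thus $P=gg^*+\sum_t\mc L^t(Q_e)$ with $Q_e\defeq\Cov(\bm e_i)$.

Let $X\defeq\sum_t\mc B^tQ_e\mc B^{*t}$ and $Z\defeq P-gg^*-X$. Then
\[
Z=\mc L(Z)+\E\,(\bm{\mc B}_i-\mc B)X(\bm{\mc B}_i-\mc B)^*.
\]
Therefore $Z\ge0$ and $|Z|\le\max_k(\rho_k|Z|+\nu_k|X|)$, with equality if $N=M=1$. We have proved the following.

\begin{theorem}[Independent data, all step-sizes]\label{thm:iid}
Under Assumption \ref{as:data} and temporal independence, $\mc L$ is stable for all left-stochastic $A_1,A_2$ if and only if $\max_k\rho_k<1$. In that case $P=gg^*+X+Z$, where $Z\ge0$ and
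\begin{equation}
\boxed{|Z|\le\max_k\frac{\nu_k}{1-\rho_k}\cdot|X|}
\end{equation}
Equality holds for $N=M=1$. \hfill\IEEEQED
\end{theorem}

The factor is $O(\max_k\mu_k)$ when all $\E\,\bm R'_{k,i}>0$. If $A_1=I$ and there is no regressor noise, then $X=\wh P$. The stability criterion extends the sufficient condition obtained in \cite{GRL} for white Gaussian regressors. The norm $|\cdot|$ is a matrix analogue of the block maximum norm used in \cite{ZTS}.

\section{Steady-State Performance for Dependent Data}\label{sec:main}
\subsection{Excitation and Dependence}
We now drop temporal independence. Let $W\defeq A_2^\T A_1^\T$, whose rows sum to one. For a scale $\mu>0$, define $\bm H_{k,i}\defeq(\mu_k/\mu)\bm R'_{k,i}$ and $H_k\defeq\E\,\bm H_{k,i}$, so that $\bm D_{k,i}=I-\mu\bm H_{k,i}$.

\begin{assumption}[Boundedness and excitation]\label{as:exc}
There are $\kappa\ge2$, $0<\mu\le2-1/\kappa$, and an integer $1\le\ell_0\le\kappa/\mu$ such that:
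\begin{enumerate}
\item Almost surely, $\bm H_{k,i}\le I$, and $\|\bm u_{lk,i}\|^2\le\kappa\,\Tr(R_{u,l})$ whenever $c_{lk}>0$.
\item For every $k$, $\ \ell_0^{-1}\sum_{t<\ell_0}\sum_l[W^tA_2^\T]_{kl}H_l\ge\kappa^{-1}I$.
\item For every link, $w^{o*}R^{(u)}_{v,lk}w^o\ge\kappa^{-1}\|w^o\|^2\,\Tr(R^{(u)}_{v,lk})$. \hfill\IEEEQED
\end{enumerate}
\end{assumption}

Condition 2 holds with $\ell_0=1$, for all weights, if every $H_k\ge\kappa^{-1}I$. It also allows every $H_k$ to be singular, as long as the information reaching each node within $O(1/\mu)$ steps has full rank. Condition 3 holds for $\kappa\ge M$ if each $R^{(u)}_{v,lk}$ is a multiple of the identity, possibly zero. From now on, $K$ and $c$ denote positive constants that depend only on $M$ and $\kappa$ and may change between occurrences.

Let $\mc F_i$ be generated by all regressors and regressor noises up to time $i$. Set $\theta_0\defeq1$ and, for $j\ge1$,
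\begin{equation}\label{eq:theta}
\theta_j\defeq\sup\ \E\big|\E[\bm f\,|\,\mc F_0]-\E\,\bm f\big|,\qquad \bm f=f(\bm H_{k_1,i_1},\dots,\bm H_{k_n,i_n}).
\end{equation}
The supremum is over all $n$, all nodes, all times $i_r\ge j$, and all real $f$ with $|f(X)-f(Y)|\le n^{-1}\sum_r\|X_r-Y_r\|$. We call such $f$ admissible; their oscillation is at most one. The sequence $\theta_j$ is nonincreasing. Put
\[
\tau\defeq\sum_{j\ge0}\theta_j,\qquad \tau_2\defeq\sum_{j\ge0}(j+1)\theta_j,\qquad \eps\defeq\mu\tau\ge\mu.
\]

For example, $\tau=1$ for temporally independent data, and $\tau\le M$ for tapped delay lines with i.i.d.\ input. If the joint regressor process has strong mixing coefficients $\alpha_j$, then $\theta_j\le2\alpha_j$. This follows from Ibragimov's inequality \cite{Rio}: a function of the future with oscillation $o$ differs in $L^1$ by at most $2o\alpha_j$ between its conditional and unconditional means.

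The coefficients also do not grow with $N$ for mutually independent nodes. If each node has mixing coefficients at most $\alpha_j$, then $\theta_j\le2\kappa M\alpha_j$. Indeed, after the link noises are integrated out, changing the regressors of node $l$ changes $\bm f$ by at most $o_l=n^{-1}\sum_r(\mu_{k_r}/\mu)c_{lk_r}\kappa\,\Tr(R_{u,l})$. Moreover, $\sum_lo_l\le\kappa\max_k\Tr(H_k)\le\kappa M$. Reveal the pasts one node at a time and apply Ibragimov's inequality to each increment.

\subsection{Representation by Random Walks}
Starting from $y_0=k$, generate a walk $y_0,x_0,y_1,x_1,\dots$ independently of the data. Given $y_t=m$, choose $x_t=l$ with probability $a_{2,lm}$. Given $x_t=m$, choose $y_{t+1}=l$ with probability $a_{1,lm}$. Then $(y_t)$ is a Markov chain with transition matrix $W$. We write $\Ew_k$ for the average over the walk. We write $\Ew_{k,k'}$ for the average over two independent walks from $k$ and $k'$, with primes marking the second.

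For an interval $J=[r,t)$ of integers, let
\[
\bm\Pi_J\defeq\bm D_{x_r,-r}\cdots\bm D_{x_{t-1},-t+1},\qquad \Pi_J\defeq D_{x_r}\cdots D_{x_{t-1}},
\]
and abbreviate $[0,t)$ to $t$. All these factors have norm at most one. With $\bm\Phi_t\defeq\bm{\mc B}_0\cdots\bm{\mc B}_{-t+1}$, every block vector $f$ satisfies
\begin{equation}\label{eq:walk}
[\bm\Phi_tf]_k=\Ew_k[\bm\Pi_tf_{y_t}],\qquad [\mc B^tf]_k=\Ew_k[\Pi_tf_{y_t}].
\end{equation}
Let $L\defeq1+\lfloor1/(4\kappa\mu)\rfloor$, so that $1/(4\kappa)\le\mu L\le3$, and let $I_n\defeq[nL,(n+1)L)$. The next two lemmas are proved in Appendices \ref{app:prod} and \ref{app:noise}.

\begin{lemma}[Products along a walk]\label{lem:key}
Suppose $\tau<\infty$. For each $n\ge0$ there is a set $\mc E_n$ of walks, determined by $x_0,\dots,x_{nL-1}$, whose complement has probability at most $Ke^{-cn/(1+\eps)}$ from every starting node, with the following property. Put
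\begin{align*}
\pi_n&\defeq\min\{1,\eps/(n+1)\}^3+\theta_{\lfloor c(n+1)/\mu\rfloor},\\
d_n(x)&\defeq\min\{1,(n+1)\eps\}\big(e^{-cn/(1+\eps)^2}+1_{\{x\notin\mc E_n\}}\big)+\pi_n.
\end{align*}
Then, for any two fixed walks and all $t\in I_n$,
\begin{align}
\E\,\big\|\E[\bm\Pi_t\otimes\overline{\bm\Pi'_{t'}}\,|\,\mc F_{-t}]-\Pi_t\otimes\overline{\Pi'_{t'}}\big\|&\le Kd_n(x)\qquad(t'\le t),\label{eq:keya}\\
\mu\|\Pi_t\|&\le Kd_n(x),\label{eq:keyb}\\
\mu\,\E\big(\|\bm\Pi_{t'}\|\,\|\bm\Pi_{[t'+1,t)}\|\big)&\le Kd_n(x)\qquad(t'<t).\label{eq:keyc}
\end{align}
\end{lemma}

Let $\bar d_n\defeq\max_k(\Ew_kd_n^2)^{1/2}$. Then $\bar d_n\le K\min\{1,(n+1)\eps\}e^{-cn/(1+\eps)^2}+\pi_n$. Sum the first term separately for $\eps\le1$ and $\eps>1$, and compare the sums of $\pi_n$ with integrals. This gives
\begin{equation}\label{eq:sums}
\sum_n\bar d_n\le K(\eps+\eps^2),\qquad \sum_n(n+1)\bar d_n\le K(\eps+\eps^4+\mu^2\tau_2).
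\end{equation}

Let $\mc G_i$ be generated by all regressors and all noises except the noises of iteration $i$. Put $q_{kl}\defeq\Tr(Q_{kl})$ and $b_l\defeq\|w^o\|\Tr(\Gamma_l)$, so that $\|\xi_l\|\le b_l$.

\begin{lemma}[The driving noise]\label{lem:noise}
We have $\E[\bm\xi_i|\mc G_i]=\xi$. The matrix $\bm Q\defeq\Cov(\bm\xi_i|\mc G_i)$ is $\mc F_i$-measurable, and for all $k,l$,
\begin{equation}\label{eq:Q}
Q_{kl}\ge0,\qquad\|\bm Q_{kl}\|\le\kappa q_{kl},\qquad\|\E\,\bm Q_{kl}-Q_{kl}\|\le2\mu q_{kl}.
\end{equation}
For every $\mc G_i$-measurable vector $\bm f$ and all nodes $j,l$,
\begin{equation}\label{eq:cross}
\big\|\E[\bm D_{j,i}\bm f(\bm\xi_{l,i}-\xi_l)^*\,|\,\mc G_i]\big\|\le2\mu b_l\|\bm f\|.
\end{equation}
\end{lemma}

\subsection{Steady-State Variance Relation}
Define
\begin{equation}\label{eq:delta}
\delta\defeq\begin{cases}\eps+\eps^2,&\text{if all }R^{(u)}_{v,lk}=0,\\ \eps+\eps^4+\mu^2\tau_2,&\text{otherwise,}\end{cases}
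\end{equation}
and assume $\delta<\infty$. Since $\bar d_n\to0$, relations \eqref{eq:walk}, \eqref{eq:keyb}, and \eqref{eq:keyc} show that $\mc B$ is stable and that $\bm\Phi_t\to0$ in mean square. We estimate $P-\wh P$ in three steps.

\emph{Step 1: Lower bounds on $\wh p$.} Let $V\defeq\sum_{t<L}W^tq(W^t)^\T$ and $\beta\defeq\sum_{t<L}W^tb$. For $t<L$ we have $\|\Pi_t-I\|\le\mu t\le1/(4\kappa)$, so little cancellation can occur in \eqref{eq:walk}. Since $Q_{lm}\ge0$,
\[
\Tr[\mc B^tQ\mc B^{*t}]_{kk}=\Ew_{k,k}\,\mathrm{Re}\,\Tr(\Pi_tQ_{y_ty'_t}\Pi_t'^*)\ge\tfrac12\Ew_{k,k}\,q_{y_ty_t'}.
\]
Hence $V_{kk}\le2\wh p_k$. The matrix $q$ is a partial trace of $Q$, so $q$ and $V$ are positive semi-definite. Therefore
\begin{equation}\label{eq:V}
V_{kl}\le2\sqrt{\wh p_k\wh p_l}.
\end{equation}
Next, $[g-\mc B^Lg]_k=\sum_{t<L}\Ew_k[\Pi_t\Gamma_{y_t}w^o]$. If $w^o\neq0$, Condition 3 shows that the inner product of $\Pi_t\Gamma_lw^o$ with $w^o/\|w^o\|$ has real part at least $b_l/(2\kappa)$. Thus $\beta_k\le2\kappa(\|g_k\|+\sum_l[W^L]_{kl}\|g_l\|)$, which is trivial if $w^o=0$. Since $\|g_l\|^2\le\wh p_l$,
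\begin{equation}\label{eq:beta}
\beta_k^2\le8\kappa^2[(I+W^L)\wh p]_k.
\end{equation}

\emph{Step 2: Decomposition.} Put $\bm g_t\defeq\bm\Phi_t\xi$ and $\bm n_t\defeq\bm\Phi_t(\bm\xi_{-t}-\xi)$. By stationarity, $\wt{\bm w}_i$ has the law of $\bm\Phi_{i+1}\wt w_{-1}-\sum_{t\le i}(\bm g_t+\bm n_t)$. Conditioning on $\mc G_{-t'}$ gives $\E\,\bm n_t\bm n_{t'}^*=0$ for $t<t'$ and $\E\,\bm g_t\bm n_{t'}^*=0$ for $t\le t'$. Therefore
\begin{align}
P-\wh P={}&\sum_t\big(\E\,\bm n_t\bm n_t^*-\mc B^tQ\mc B^{*t}\big)+\sum_{t,t'}\big(\E\,\bm g_t\bm g_{t'}^*-\mc B^t\xi\xi^*\mc B^{*t'}\big)\nonumber\\
&+\sum_{t>t'}\E\,\big(\bm g_t\bm n_{t'}^*+\bm n_{t'}\bm g_t^*\big).\label{eq:dec}
\end{align}
Step 3 shows that these series converge absolutely. Together with the stability of $\mc B$, this makes $\sum_t(\bm g_t+\bm n_t)$ converge in mean square, which justifies both \eqref{eq:dec} and the existence of $P$. Without regressor noise, $\xi=0$ and only the first series is present.

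\emph{Step 3: The three series.} Let $s_n\defeq\frac12W^{nL}(I+W^L)\wh p$, with entries $s_n(k)$. For $t\in I_n$, block $(k,k')$ of the $t$th term of the first series is
\[
\Ew_{k,k'}\big[\E\,\bm\Pi_t\bm Q_{y_ty'_t}\bm\Pi_t'^*-\Pi_tQ_{y_ty'_t}\Pi_t'^*\big],
\]
where $\bm Q$ is taken at time $-t$. By \eqref{eq:keya}, \eqref{eq:keyb}, and \eqref{eq:Q}, its norm is at most $K\,\Ew_{k,k'}[d_n(x)q_{y_ty'_t}]$. Sum over $t\in I_n$ and apply the Markov property at $y_{nL},y'_{nL}$. By \eqref{eq:V} and the Cauchy--Schwarz inequality, the sum is at most
\begin{equation}\label{eq:first}
K\,\Ew_{k,k'}\big[d_n(x)V_{y_{nL}y'_{nL}}\big]\le K\bar d_n\sqrt{s_n(k)s_n(k')}.
\end{equation}

Now let $t\in I_n$, $t'\in I_{n'}$, and $t'\le t$. By \eqref{eq:keya}, block $(k,k')$ of the $(t,t')$ term of the second series has norm at most
\begin{equation}\label{eq:bb}
K\,\Ew_{k,k'}\big[d_n(x)\,b_{y_t}b_{y'_{t'}}\big].
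\end{equation}
For $t'<t$, block $(k,k')$ of $\E\,\bm g_t\bm n_{t'}^*$ equals
\[
\Ew_{k,k'}\,\E\big[\bm\Pi_{t'}\,\bm D_{x_{t'},-t'}\,\bm\Pi_{[t'+1,t)}\xi_{y_t}\,(\bm\xi_{y'_{t'},-t'}-\xi_{y'_{t'}})^*\,\bm\Pi_{t'}'^*\big].
\]
The three products in this expression are $\mc G_{-t'}$-measurable. By \eqref{eq:cross} and \eqref{eq:keyc}, this block is also bounded by \eqref{eq:bb}. By the Markov property and \eqref{eq:beta}, the sum of \eqref{eq:bb} over $t\in I_n$ and $t'\in I_{n'}$ is
\begin{equation}\label{eq:second}
K\,\Ew_k[d_n(x)\beta_{y_{nL}}]\ \Ew_{k'}[\beta_{y'_{n'L}}]\le K\bar d_n\sqrt{s_n(k)s_{n'}(k')}.
\end{equation}
The remaining terms of \eqref{eq:dec} are adjoints of those just estimated.

Set $\omega_{nn'}\defeq\bar d_n1_{\{n=n'\}}$ if there is no regressor noise, and $\omega_{nn'}\defeq\bar d_{\max(n,n')}$ otherwise. By \eqref{eq:sums}, $S\defeq\sum\omega_{nn'}\le K\delta$. Combining \eqref{eq:first} and \eqref{eq:second},
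\[
\|P_{kk'}-\wh P_{kk'}\|\le K\sum_{n,n'}\omega_{nn'}\sqrt{s_n(k)s_{n'}(k')}\le KS\sqrt{[\Xi\wh p]_k[\Xi\wh p]_{k'}},
\]
where $\Xi\defeq(2S)^{-1}\sum_{n,n'}\omega_{nn'}W^{nL}(I+W^L)$. The last step uses the Cauchy--Schwarz inequality and the symmetry of $\omega$. This proves our main result.

\begin{theorem}[Uniform steady-state variance relation]\label{thm:main}
Let Assumptions \ref{as:data} and \ref{as:exc} hold, and let $\delta$ in \eqref{eq:delta} be finite. Then $\mc B$ is stable, and $P$ exists and does not depend on the initial estimates. There is a convex combination $\Xi$ of powers of $W$ such that, for all $k,l$,
\begin{equation}\label{eq:main}
\boxed{\|P_{kl}-\wh P_{kl}\|\le K\delta\,\sqrt{[\Xi\wh p]_k\,[\Xi\wh p]_l}}
\end{equation}
where $K$ depends only on $M$ and $\kappa$. \hfill\IEEEQED
\end{theorem}

\subsection{Network MSD and Choice of Combination Weights}
For any weighting matrix $\Omega\ge0$, summing \eqref{eq:main} over blocks gives
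\[
\Big|\lim_i\E\,\wt{\bm w}_i^*\Omega\wt{\bm w}_i-\Tr(\Omega\wh P)\Big|\le K\delta\sum_{k,l}\|\Omega_{kl}\|\sqrt{[\Xi\wh p]_k[\Xi\wh p]_l}.
\]
Since $\Xi$ is stochastic and fixes every probability vector $\varpi$ with $\varpi^\T W=\varpi^\T$, we also obtain
\begin{equation}\label{eq:cor}
\boxed{\max_k|p_k-\wh p_k|\le K\delta\max_k\wh p_k,\qquad \sum_k\varpi_k|p_k-\wh p_k|\le K\delta\sum_k\varpi_k\wh p_k}
\end{equation}
The first inequality implies \eqref{eq:intro}. For doubly-stochastic $A_1,A_2$ we may take $\varpi_k=1/N$, and the second inequality bounds the relative error of the network MSD.

If all $H_k\ge\kappa^{-1}I$, the hypotheses do not involve $A_1$ or $A_2$. Suppose also that $K\delta<1$. Then a minimizer of $\max_k\wh p_k$ over any family of combination matrices attains the true optimal worst-node MSD over that family within the factor $(1+K\delta)/(1-K\delta)$. This includes families that depend on $\mu$ and $N$.

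\section{Optimality of the Bounds}\label{sec:sharp}
Let $\varrho$ denote the ratio of the true network MSD to the predicted one. In this section $c$ and $K$ are absolute constants, and we take $\wt w_{-1}=0$. We combine two networks with three regressor processes. Each process has $\|\bm u_i\|\le1$, $R_u\ge I/64$, and $M\le2$. All nodes share the same $\bm u_i$, which is multiplied by i.i.d.\ random signs to make its mean zero. Write $\bm\Pi_t=(I-\mu\bm u_0^*\bm u_0)\cdots(I-\mu\bm u_{-t+1}^*\bm u_{-t+1})$, and let $0<\mu\le1/2$.

\subsection{Two Networks}
\emph{Network I} has two nodes, $A_1=I$, $c_{lk}=1_{\{l=k\}}$, and $\mu_k=\mu$. The matrix $A_2$ swaps the nodes. The only noise is $\bm v^{(\psi)}_{lk,i}$, with identity covariance. Then
\begin{equation}\label{eq:netI}
p_k=\sum_t\E\|\bm\Pi_t\|_F^2,\qquad \wh p_k=\Tr\big[I-(I-\mu R_u)^2\big]^{-1}\le K/\mu.
\end{equation}

\emph{Network II} has $A_1=A_2=I$, $c_{lk}=1/(N-1)$ for $l\ne k$, $c_{kk}=0$, $\mu_k=\mu/4$, and $\|w^o\|=1$. The only noise is $\bm v^{(u)}_{lk,i}$, with i.i.d.\ entries $\pm\sigma$, where $\sigma\le1/2$. Since $\Cov(\bm z_{k,i})=O(1/N)$, we have $\wh p_k\to\|g_k\|^2\le K\sigma^4$ as $N\to\infty$. The conditional mean of $\wt{\bm w}_{k,i}$ given all regressors obeys
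\[
\bm h_i=\big(I-\tfrac\mu4(\bm u_i^*\bm u_i+\sigma^2I)\big)\bm h_{i-1}+\tfrac\mu4\sigma^2w^o,
\]
and $p_k\ge\liminf_i\E\|\bm h_i\|^2$ by Jensen's inequality. The processes used below are stationary functions of i.i.d.\ sequences. By the ergodic theorem and Lemma \ref{lem:window}, the series solving this recursion converges almost surely, uniformly in $\sigma$. By Fatou's lemma, we can choose $\sigma$ small and then $N$ large so that
\begin{equation}\label{eq:netII}
\varrho\ge c\mu^2\,\E\Big\|\sum_t\bm\Pi_tw^o\Big\|^2,
\end{equation}
with $\bm\Pi_t$ evaluated at step-size $\mu/4$. If the right-hand side is infinite, $\varrho$ can be made arbitrarily large. Both networks satisfy Assumption \ref{as:exc} with $\kappa=256$ and $\ell_0=1$.

\subsection{Three Regressor Processes}
\emph{Switching.} Let $M=1$. At each time, $|\bm u_i|$ is redrawn uniformly from $\{0,1\}$ with probability $1/T$ and is otherwise unchanged. Then $\theta_j\le(1-1/T)^j$, so $\tau\le T$. Let $U_h$ be the sum in \eqref{eq:netI} conditioned on $|\bm u_0|=h$, and let $U=(U_0+U_1)/2$. Reversibility and one-step conditioning give
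\[
U_h=1+(1-\mu h)^2\big[(1-1/T)U_h+U/T\big].
\]
The solution is $p_k=U=2/(\mu(2-\mu))+T-1$, whereas $\wh p_k=4/(\mu(4-\mu))$. Hence, in Network I,
\begin{equation}\label{eq:switch}
\varrho\ge1+\mu T/4.
\end{equation}

\emph{Outages.} Let $M=1$ and $1=a_0\ge a_1\ge\cdots\to0$. Independently for each time and each $n\ge0$, an outage lasting $n+1$ steps begins with probability $r_n=(a_n-a_{n+1})/(2n+2)$. Set $|\bm u_i|=0$ during outages and $|\bm u_i|=1$ otherwise. Then $R_u\ge1-\sum(n+1)r_n=1/2$.

An outage that begins by time $0$ reaches time $j$ with probability at most $a_j/2$. If such outages are ignored, the data after time $0$ become independent of $\mc F_0$. Therefore $\theta_j\le a_j$.

Let $\bm S$ be the length of the run of zeros ending at time $0$, and put $\lambda_t=\sum_n(n+2-t)_+r_n\le1/2$ for $t\ge1$. Then $\P(\bm S\ge t)\ge1-e^{-\lambda_t}\ge\lambda_t/2$, so
\begin{equation}\label{eq:outage}
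\E\,\bm S\ge\frac12\sum_nr_n\binom{n+2}{2}\ge\frac18\sum_ja_j,\qquad
\E\,\bm S^2\ge\frac12\sum_nr_n\binom{n+3}{3}\ge\frac1{12}\sum_j(j+1)a_j.
\end{equation}
Moreover, $\bm\Pi_t\ge0$ for all $t$, and $\bm\Pi_t=1$ for $t\le\bm S$.

\emph{Slow rotation.} Let $M=2$, and let $T\ge16/\mu$ be an integer. Mark each time independently with probability $1/T$. Let $\bm\varphi_i=\frac\pi2\min\{1,\bm\Delta_i/T\}$, where $\bm\Delta_i$ is the distance from $i$ to the nearest mark, and let $\bm u_i=\pm(\cos\bm\varphi_i,\sin\bm\varphi_i)$. Then $\theta_j=0$ for $j\ge2T$. The events $\bm\varphi_i=\pi/2$ and $\bm\varphi_i\le\pi/4$ each have probability at least $1/16$, which gives $R_u\ge I/64$.

The null vector $(-\sin\bm\varphi_i,\cos\bm\varphi_i)^\T$ of $\bm u_i$ stays within angle $\pi/4$ of $w^o=(-1,1)^\T/\sqrt2$, and it turns by at most $\pi/(2T)$ per step. Suppose a vector makes an angle $\gamma\le\pi/4$ with the null vector. Applying $I-\mu\bm u_i^*\bm u_i$ multiplies $\tan\gamma$ by $1-\mu$, so the new angle is at most $(1-\mu/2)\gamma$. It also multiplies the squared norm by at least $1-2\mu\gamma^2\ge e^{-4\mu\gamma^2}$. Starting from $w^o$, induction shows that the successive angles satisfy
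\[
\gamma_s\le\pi/4,\qquad \gamma_s\le\tfrac\pi4(1-\mu/2)^s+\pi/(\mu T).
\]
For $t\le\mu T^2$ this gives $\mu\sum_{s<t}\gamma_s^2\le23$, and hence $\|\bm\Pi_tw^o\|\ge c$. The angle between $\bm\Pi_tw^o$ and $w^o$ is always at most $\pi/2$, and it is at most $3\pi/8$ once $t\ge4/\mu$. Therefore, almost surely,
\begin{equation}\label{eq:rot}
\sum_t\|\bm\Pi_t\|_F^2\ge c\mu T^2,\qquad\Big\|\sum_t\bm\Pi_tw^o\Big\|\ge c\mu T^2.
\end{equation}

\subsection{Lower Bounds}
In Network I, use \eqref{eq:switch} when $\mu T$ is below a large constant, and use \eqref{eq:rot} with parameter $\lfloor T/2\rfloor$ otherwise. This gives part 1 below. Part 2 follows from \eqref{eq:netI} and \eqref{eq:outage}. Part 3 follows from \eqref{eq:netII}, \eqref{eq:outage}, and \eqref{eq:rot}.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $0<\mu\le1/2$, $T\ge1$, and $1=a_0\ge a_1\ge\cdots\to0$. Among networks with $M\le2$, $\kappa=256$, and doubly-stochastic $A_1,A_2$, there exist:
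\begin{enumerate}
\item one without regressor noise, with $\tau\le T$ and $\varrho-1\ge c(\mu T+\mu^2T^2)$;
\item one without regressor noise, with $\theta_j\le a_j$ and $\varrho\ge c\mu\sum_ja_j$; its MSD is infinite if $\sum_ja_j=\infty$;
\item one with regressor noise, with $\theta_j\le a_j$ and $\varrho\ge c\mu^2\sum_j(j+1)a_j$, provided this sum is finite; and, if $T\ge K/\mu$, one with regressor noise, $\theta_j=0$ for $j\ge T$, and $\varrho\ge c\mu^4T^4$. \hfill\IEEEQED
\end{enumerate}
\end{theorem}

Thus every term in \eqref{eq:delta} is needed. Three other features of Theorem \ref{thm:main} are also necessary.

First, the range $\mu<2$ cannot be enlarged. For the switching process in Network I with $2\le\mu<4$, every factor of $\bm\Pi_t$ has modulus at least one. The MSD is then infinite, although $\wh P$ is finite.

Second, boundedness cannot simply be omitted, even under geometric mixing. In the switching process with $T>1$, draw the new values from a Gaussian law. Then $\E\,\bm\Pi_t^2\ge(1-1/T)^{t-1}\E(1-\mu\bm u_0^2)^{2t}\to\infty$ for every $\mu>0$.

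Third, the averaging by $\Xi$ cannot be removed. Use the switching process with $T=1$ and $A_1=I$, with no sharing of data. Node $0$ keeps its own estimate, node $k$ copies node $k-1$ for $1\le k\le n$, and all other nodes copy node $n$. The only noise has unit variance and is on the link from $0$ to $1$. Each of the other nodes then has true MSD $(1-\mu+\mu^2/2)^n$ and predicted MSD $(1-\mu/2)^{2n}$. Letting $N\to\infty$ and then $n\to\infty$ makes $\varrho$ arbitrarily large. So the unweighted network MSD has no relative error bound that is uniform over all left-stochastic weights.

\section{Conclusions}
The variance relation of \cite{ZTS} remains valid for dependent, bounded regressors, and the optimal order of its error is set by the step-size and the memory of the data alone. Regressor noise makes the relation more sensitive to long memory. We have not optimized $K$ in Theorem \ref{thm:main}. Unbounded regressors are covered only under temporal independence, so temporally correlated Gaussian processes remain outside our results. Temporally correlated noises and a time-varying $w^o$ are also not treated.

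\appendices
\section{Proof of Lemma \ref{lem:key}}\label{app:prod}
We need two estimates for a single filter.

\begin{lemma}\label{lem:window}
If $0<\mu<2$, $0\le X_s\le I$, and $\ell^{-1}\sum_{s=1}^\ell X_s\ge\lambda I$, then
\[
\|(I-\mu X_\ell)\cdots(I-\mu X_1)\|^2\le1-\lambda(2-\mu)\frac{\mu\ell}{(1+\mu\ell)^2}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\|f_0\|=1$, $f_s=(I-\mu X_s)f_{s-1}$, and $e_s=\|X_s^{1/2}f_{s-1}\|$. Then $1-\|f_\ell\|^2\ge\mu(2-\mu)\|e\|^2$. Also $\|f_{s-1}-f_0\|\le\mu\sum_re_r\le\mu\sqrt\ell\,\|e\|$. Hence
\[
\sqrt{\lambda\ell}\le\Big(\sum_s\|X_s^{1/2}f_0\|^2\Big)^{1/2}\le(1+\mu\ell)\|e\|,
\]
and the claim follows.
\end{IEEEproof}

Applying \eqref{eq:theta} to the real and imaginary parts of the entries gives
\begin{equation}\label{eq:mixingale}
\E\,\big\|\E[\bm H_{k,s}|\mc F_r]-H_k\big\|\le K\theta_{s-r}\qquad(s\ge r).
\end{equation}

\begin{lemma}\label{lem:short}
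For $s=1,\dots,t$, let each of $\bm H_s,\bm H'_s$ be either zero or $\bm H_{k,s}$ for a prescribed node $k$. Let $\bm Y_0=I$ and
\[
\bm Y_s=\big[(I-\mu\bm H_s)\otimes(I-\mu\overline{\bm H'_s})\big]\bm Y_{s-1}.
\]
Define $Y_s$ in the same way from the means $H_s,H_s'$. Then
\[
\E\,\big\|\E[\bm Y_t|\mc F_0]-Y_t\big\|\le K\eps(1+\mu t),\qquad \E\|\bm Y_t-Y_t\|^2\le K\eps(1+\mu t).
\]
\end{lemma}
\begin{IEEEproof}
Write the two factors as $I-\mu\bm G_s$ and $I-\mu G_s$. Both are contractions, and $\|\bm G_s\|\le2$. Telescoping gives
\[
\bm Y_t-Y_t=-\mu\sum_{s=1}^tY_{t,s}(\bm G_s-G_s)\bm Y_{s-1},
\]
with deterministic contractions $Y_{t,s}$. Up to a matrix of norm at most $\mu$, the difference $\bm G_s-G_s$ equals $(\bm H_s-H_s)\otimes I+I\otimes(\overline{\bm H_s'}-\overline{H_s'})$. Expand $\bm Y_{s-1}=I+\sum_{r=1}^{s-1}(\bm Y_r-\bm Y_{r-1})$. The $r$th increment is $\mc F_r$-measurable and has norm at most $2\mu$. By \eqref{eq:mixingale},
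\[
\E\,\big\|\E[(\bm G_s-G_s)\bm Y_{s-1}|\mc F_0]\big\|\le\mu+K\theta_s+K\mu\sum_{r=1}^{s-1}\theta_{s-r}\le K(\theta_s+\eps).
\]
Summing over $s$ proves the first claim.

For the second, write $\bm Y_t=\bm\Pi\otimes\overline{\bm\Pi'}$, so that $\|\bm Y_t-Y_t\|\le\|\bm\Pi-\Pi\|+\|\bm\Pi'-\Pi'\|$. We have
\[
\E\|\bm\Pi-\Pi\|_F^2=\big(\E\|\bm\Pi\|_F^2-\|\Pi\|_F^2\big)-2\,\mathrm{Re}\,\Tr[\Pi^*(\E\,\bm\Pi-\Pi)].
\]
The first claim, applied to $\bm\Pi\otimes\overline{\bm\Pi}$ and to $\bm\Pi\otimes I$, bounds both terms. The same argument applies to $\bm\Pi'$.
\end{IEEEproof}

We now prove Lemma \ref{lem:key}. Let $\ell$ be the least multiple of $\ell_0$ with $\ell\ge K_0(\tau+1/\mu)$, where $K_0=K_0(M,\kappa)\ge1$ is chosen large enough for Steps 1 and 2. Then
\begin{equation}\label{eq:ell}
K_0(1+\eps)\le\mu\ell\le(K_0+\kappa)(1+\eps).
\end{equation}
Put $m=\lfloor nL/(15\ell)\rfloor$, so that $m\ge cn/(1+\eps)-1$. Divide $[0,15m\ell)$ into 15 consecutive \emph{groups}, each consisting of $m$ \emph{windows} of length $\ell$. For $t\in I_n$, let
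\[
J_1=[0,5m\ell),\qquad J_2=[5m\ell,10m\ell),\qquad J_3=[10m\ell,t).
\]
Each $J_j$ contains five groups.

\emph{Step 1: The set $\mc E_n$.} Call a window \emph{excited} if the average of $H_{x_s}$ over it is at least $I/(2\kappa)$. Let $\mc E_n$ consist of the walks for which at least half the windows of every group are excited. If $m=0$, let $\mc E_n$ be empty.

A window consists of $r=\ell/\ell_0\ge K_0/\kappa$ pieces of length $\ell_0$. By Condition 2, the average of $H_{x_s}$ over each piece has conditional mean at least $I/\kappa$, given the earlier walk. The conditionally centered averages are orthogonal and have squared Frobenius norm of mean at most $M$. By Chebyshev's inequality, a window fails to be excited with conditional probability at most $4\kappa^2M/r\le1/16$. A union bound over subsets of windows bounds the probability of $\mc E_n^c$ by
\[
15\cdot2^m16^{-m/2}\le Ke^{-cn/(1+\eps)},
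\]
and this also holds for $m=0$.

For $x\notin\mc E_n$, the left side of \eqref{eq:keya} is at most $\min\{2,K\eps(n+1)\}$ by Lemma \ref{lem:short}. The left sides of \eqref{eq:keyb} and \eqref{eq:keyc} are at most $\mu\le2\min\{1,\eps\}$. So the lemma holds for these walks. From now on, fix $x\in\mc E_n$.

\emph{Step 2: Contraction with high probability.} We show that there is $\eta\le\min\{1,Ke^{-cn/(1+\eps)^2}\}$ such that
\begin{equation}\label{eq:tail}
\|\Pi_{J_j}\|\le\eta,\qquad\P(\|\bm\Pi_{J_j}\|>\eta)\le K\pi_n\qquad(j=1,2,3).
\end{equation}
For a window $B$, let $\bm\zeta_B=\|\ell^{-1}\sum_{s\in B}(\bm H_{x_s,-s}-H_{x_s})\|$. Let $\bm\zeta$ be the average of the $\bm\zeta_B$ over a group. Both are admissible functions with values in $[0,1]$.

If $\bm\zeta\le1/(16\kappa)$, at most $m/4$ windows of the group have $\bm\zeta_B>1/(4\kappa)$. Then the average of $\bm H_{x_s,-s}$ is at least $I/(4\kappa)$ on at least $m/4$ windows. By Lemma \ref{lem:window} and \eqref{eq:ell}, the product over the group has norm at most $\eta\defeq e^{-cm/(1+\eps)}$. The same bound holds for the product of the means. All other factors are contractions, so one such group in $J_j$ is enough.

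Expanding the squared Frobenius norm and using \eqref{eq:mixingale} gives $\E\,\bm\zeta_B^2\le K\tau/\ell$, with $K$ independent of $K_0$. Hence $\E\,\bm\zeta\le1/(64\kappa)$ for large $K_0$. If $d\ge1$ windows lie between $B$ and $B'$, then $|\Cov(\bm\zeta_B,\bm\zeta_{B'})|\le\theta_{d\ell}$. Since $\sum_{d\ge1}\theta_{d\ell}\le\tau/\ell$, we get $\mathrm{Var}(\bm\zeta)\le K\tau/(m\ell)$.

Let $h$ vanish below $1/(32\kappa)$, equal one above $1/(16\kappa)$, and be linear in between. Chebyshev's inequality gives $\E\,h(\bm\zeta)\le K\tau/(m\ell)$, and $h(\bm\zeta)/(32\kappa)$ is admissible. The first, third, and fifth groups of $J_j$ are separated by gaps of length $m\ell$. Applying \eqref{eq:theta} twice,
\[
\P(\|\bm\Pi_{J_j}\|>\eta)\le\E\,h(\bm\zeta^{(1)})h(\bm\zeta^{(3)})h(\bm\zeta^{(5)})\le K\big(\tau/(m\ell)\big)^3+K\theta_{m\ell}.
\]
Because $m\ge1$, we have $m\ell\ge\tau$ and $m\ell\ge nL/30\ge c(n+1)/\mu$. This proves \eqref{eq:tail}.

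\emph{Step 3: Conclusion.} Inequality \eqref{eq:keyb} follows from \eqref{eq:tail} and $\mu\le2\min\{1,\eps\}$. So does \eqref{eq:keyc}, because at least one of $J_1,J_2$ does not contain $t'$.

For \eqref{eq:keya}, extend $\bm\Pi'_{t'}$ to length $t$ by identity factors. Split the Kronecker product along $J_1,J_2,J_3$ as $\bm Y_1\bm Y_2\bm Y_3$, and write $\bm Y_j=Y_j+\bm E_j$, where $Y_j$ is the product of the means. By \eqref{eq:tail}, the left side of \eqref{eq:keya} is at most $2\eta+K\pi_n$.

We also need a bound that is small with $\eps$. Lemma \ref{lem:short} and the tower property give
\[
\E\,\big\|\E[\bm E_j|\mc F_{-t}]\big\|\le K\eps(n+1),\qquad\E\|\bm E_j\|^2\le K\eps(n+1).
\]
Expand $\bm Y_1\bm Y_2\bm Y_3-Y_1Y_2Y_3$ into seven terms, and recall that $\|Y_j\|\le\eta$.
\begin{itemize}
\item Each term with one factor $\bm E_j$ contributes at most $K\eps(n+1)\eta^2$, by the first estimate.
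\item Each term with two such factors contributes at most $K\eps(n+1)\eta$, by the second estimate and the Cauchy--Schwarz inequality.
\item The term $\bm E_1\bm E_2\bm E_3$ contributes at most $K\eps(n+1)\eta+K\pi_n$. Indeed, every $\|\bm E_j\|\le2$, and $\|\bm E_1\|\le2\eta$ outside an event of probability $K\pi_n$.
\end{itemize}
The smaller of the two bounds is at most $Kd_n(x)$, which proves \eqref{eq:keya}. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:noise}}\label{app:noise}
We omit the time index. Given $\mc G_i$, the term $\bm u_{lk}^*\bm v_{lk}$ of $\bm z_k$ has the constant mean $-R^{(u)}_{v,lk}w^o$. Therefore $\E[\bm\xi_i|\mc G_i]=\xi$ and $\E\,\Cov(\bm z_i|\mc G_i)=\Cov(\bm z_i)$. The conditional covariance $\bm Q$ is a function of the regressors at time $i$. The three summands of $\bm\xi_i$ in \eqref{eq:rec} are conditionally uncorrelated, and we examine them in turn.

The terms $\bm u_{lk}^*\bm v_{lk}$ are conditionally independent for different $l$. For the same $l$ and $k\ne k'$, they share only $\bm v_l$. Their conditional cross-covariance is then $\E|\bm v_l|^2\,\bm u_l^*\bm u_l\ge0$. By Jensen's inequality and Condition 1, $\|\bm u_l\|^2\le\kappa\,\Tr(R_{u,l})$, so the trace of this matrix is at most $\kappa$ times its mean.

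For $k=k'$, the conditional covariance has trace at most $\kappa\,\Tr(R_{u,l})\,\E|\bm v_{lk}|^2$. The unconditional covariance is at least $\E|\bm v_{lk}|^2R_{u,l}$, because $\bm u_l^*\bm v_{lk}$ and $\bm v_{lk}^{(u)*}\bm v_{lk}$ are uncorrelated. So the same comparison holds.

The conditional covariance of $\bm{\mc D}_i\bm v^{(w)}_{i-1}$ is block diagonal, with blocks $\E[\bm D_kR\bm D_k|\mc G_i]$, where $R$ is the $k$th block of $\mc R_v^{(w)}$. Such a block has trace at most $\Tr(R)$ and differs from $R$ by at most $2\mu\|R\|$. Finally, $\bm v_i^{(\psi)}$ has conditional covariance $\mc R_v^{(\psi)}$. Each block of $\bm Q$ and of $Q$ is a combination of the corresponding matrices above with the same nonnegative coefficients. This proves \eqref{eq:Q}.

For \eqref{eq:cross}, note that $\bm D_j$ involves the noises of iteration $i$ only through the $\bm v^{(u)}_{mj}$. Fix $m$ with $a\defeq\mu_jc_{mj}>0$. The contribution of this link is the conditional cross-covariance of
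\[
a(\bm u_{mj}^*\bm u_{mj}-\bm u_m^*\bm u_m)\bm f\qquad\text{and}\qquad a_{2,jl}\,a\,\bm u_{mj}^*\bm v^{(u)}_{mj}w^o.
\]
Since $\bm H_j\le I$, we have $\|\bm u_{mj}\|\le\sqrt{\mu/a}$, and by Jensen's inequality the same bound holds for $\|\bm u_m\|$. The two vectors therefore have norms at most $2\sqrt{\mu a}\,\|\bm v^{(u)}_{mj}\|\,\|\bm f\|$ and $a_{2,jl}\sqrt{\mu a}\,\|\bm v^{(u)}_{mj}\|\,\|w^o\|$. By the Cauchy--Schwarz inequality, their cross-covariance has norm at most
\[
2\mu\,a_{2,jl}\,\mu_jc_{mj}\Tr(R^{(u)}_{v,mj})\,\|w^o\|\,\|\bm f\|.
\]
Summing over $m$ and using \eqref{eq:Gamma} gives \eqref{eq:cross}. \hfill\IEEEQED

\end{document}
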